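\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{The Complexity of Sharp-Angled Tours in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tours through $n$ points in the plane that turn as sharply as
possible. For every $\alpha\ge\pi/2$, we show how to decide in $O(n^5)$ time
whether there is a tour with all inner angles at most $\alpha$. In particular,
the point sets that have an acute tour can be recognized in polynomial time.
This was previously known only for even $n$, where every large set has one.

We also prove that minimizing the sum of the inner angles, known as the
MaxAngleTSP, is strongly NP-hard. This problem can be solved in $O(n\log n)$
time for odd $n$, and its complexity for even $n$ was open. The same
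construction shows that minimizing the largest inner angle is NP-hard, even
to within any constant factor smaller than 2.
\end{abstract}

\section{Introduction}

In an {\em angular} traveling salesman problem, we are given a set $P$ of $n$
points in the plane, and a tour $p_1,\ldots,p_n$ of $P$ is judged by its
{\em inner angles}
\[
\gamma_i=\angle p_{i-1}p_ip_{i+1}\in[0,\pi],
\]
with indices taken modulo $n$. Edges are straight segments that may cross or
overlap. The {\em turning angle} at $p_i$ is $\pi-\gamma_i$.

For tours that should turn as little as possible, both natural objectives are
known to be hard. Aggarwal, Coppersmith, Khanna, Motwani, and
Schieber~\cite{ACKMS} proved that minimizing the total turning angle is
NP-hard, and Dumitrescu and Jiang~\cite{DJ} proved that minimizing the largest
turning angle is APX-hard. For tours that should turn as much as possible,
each of the two objectives has been understood for only one parity of $n$.

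Consider first the bottleneck objective. An {\em $\alpha$-tour} is a tour
with all inner angles at most $\alpha$. As is customary in this context, an
angle is {\em acute} if it is at most $\pi/2$, and a $\pi/2$-tour is an
{\em acute tour}. Fekete and Woeginger~\cite{FW} introduced the problem of
deciding whether $P$ has a tour with all angles in a prescribed set, and they
conjectured that every large set of even size has an acute tour. Dumitrescu,
Pach, and T\'oth~\cite{DPT} obtained $2\pi/3$-tours for all even $n\ge4$, and
Biniaz~\cite{Bin} obtained acute tours for all even $n\ge20$. There is no such
theorem for odd $n$, since an odd number of collinear points forces an angle
of $\pi$. To our knowledge, the complexity of deciding whether an odd set has
an acute tour has been open. We show that this problem is polynomial:

\begin{theo}\label{th:alg}
Given $n$ points in the plane and an angle $\alpha\ge\pi/2$, one can find an
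$\alpha$-tour, or decide that there is none, in time $O(n^5)$.
\end{theo}

No general position assumption is made. We count arithmetic operations and
assume that $\alpha$ is given by its cosine. The algorithm only evaluates
signs of polynomials of bounded degree in the input, so it is also polynomial
in the bit model for rational data. The hidden constant comes from Ramsey's
theorem and is very large.

For the sum objective, it is the even case that has been open. The
{\em MaxAngleTSP} asks for a tour of maximum total turning angle, or
equivalently, for a tour minimizing $\sum_i\gamma_i$. It was introduced by
Aichholzer, Fischer, Fischer, Meier, Pferschy, Pilz, and
Stan\v{e}k~\cite{AFF}. They proved that for odd $n$ the minimum is always
$\pi$, and that an optimal tour can be found in $O(n\log n)$ time. For even
$n$, they showed that the minimum lies between $0$ and $2\pi$. Stan\v{e}k and
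Arustamyan~\cite{SA}, who use the odd case in a heuristic for maximum
Euclidean matching, recently stated the complexity of the even case as an open
question. We answer it as follows.

\begin{theo}\label{th:sum}
The MaxAngleTSP is NP-hard. This holds even if no three points are collinear
and all coordinates are integers bounded by a polynomial in $n$.
\end{theo}

The proof also shows that some restriction on $\alpha$ is needed in
Theorem~\ref{th:alg}, unless P $=$ NP.

\begin{theo}\label{th:max}
For every fixed $\eps\in(0,1)$, it is NP-hard to approximate the minimum of
$\max_i\gamma_i$ over all tours within a factor of $2-\eps$, under the same
restrictions on the points.
\end{theo}

Section~\ref{sec:alg} proves Theorem~\ref{th:alg} by showing that an
$\alpha$-tour exists if and only if there is a suitable cycle of bounded
length. Section~\ref{sec:routes} introduces an auxiliary problem about
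spending a prescribed time on each line of an arrangement, and shows that it
is hard. Section~\ref{sec:hard} turns lines into points and proves
Theorems~\ref{th:sum} and~\ref{th:max}. Section~\ref{sec:conc} lists some
remaining questions.

\section{An $O(n^5)$ Algorithm}
\label{sec:alg}

Throughout this section $\alpha\ge\pi/2$. Paths and cycles have distinct
vertices from $P$, and $\alpha$-paths and $\alpha$-cycles are defined like
$\alpha$-tours. We use an absolute constant $K$, which is fixed after
Lemma~\ref{le:ramsey}. We assume $n\ge128K^4$, since smaller instances can be
solved by enumeration.

Call two disjoint sets $X,Y$ {\em opposite} if, in some orthogonal coordinate
system, all vectors $y-x$ with $x\in X$, $y\in Y$ lie in one closed quadrant.
We use three elementary facts.
\begin{itemize}
\item[(F1)] A path that alternates between two opposite sets is acute.
\item[(F2)] Of the three angles determined by three distinct points, at least
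two are acute.
\item[(F3)] If $|z-p|\le|q-p|$, then $(z-q)\cdot(p-q)\ge0$.
\end{itemize}

\subsection{Quadrants and Skeletons}

We search for a connecting structure of bounded size, and we cover the other
points by zigzags between opposite quadrants at their median. Both devices
were used by Barvinok et al.~\cite{BFJ} for longest tours under polyhedral
norms. Acute zigzags in an equitable partition by two orthogonal lines appear
in~\cite{DPT,Bin}. The existence of such a partition is well known; we prove
the version we need, which allows ties.

A {\em frame} is an orthogonal coordinate system together with two linear
orders of $P$, one sorted by $x$-coordinate and one by $y$-coordinate, with
ties broken arbitrarily. Let $h=\lfloor n/2\rfloor$. In each order, the first
$h$ points are {\em low} and the last $h$ points are {\em high}. The
{\em quadrant sets} $Q_1,Q_2,Q_3,Q_4$ consist of the points of type
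(high, high), (low, high), (low, low), and (high, low), respectively. Then
\begin{equation}\label{eq:quad}
|Q_i|+|Q_{i+1}|\in\{h-1,h\}\qquad(\mbox{indices modulo }4).
\end{equation}
For a set of even size, the quadrant sets form a partition and all four sums
equal $h$, so $|Q_1|=|Q_3|$ and $|Q_2|=|Q_4|$.

\begin{lemm}\label{le:frame}
A frame with $|Q_i|\ge\lfloor n/4\rfloor-1$ for all $i$ can be found in time
$O(n^3)$.
\end{lemm}

\begin{proof}
Start with axes for which there are no ties, and rotate them by $\pi/2$.
Whenever ties occur, reverse the tied groups by swapping neighbors, one pair
at a time. This gives a sequence of $O(n^2)$ frames in which $|Q_1|$ changes
by at most one per step. The final $Q_1$ is the initial $Q_2$.
By~(\ref{eq:quad}), some frame in the sequence has
$|Q_1|=\lfloor h/2\rfloor=\lfloor n/4\rfloor$, and the other three bounds
follow from~(\ref{eq:quad}).
\end{proof}

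Fix such a frame. A point is {\em deep} if its rank in each order differs from
$(n+1)/2$ by more than 60. All but at most 242 points are deep, so we can fix
a set $A_i$ of $K$ deep points in each $Q_i$. Let $A=A_1\cup\dots\cup A_4$. A
{\em port} of a path or cycle consists of four consecutive vertices that
alternate between $A_1$ and $A_3$ (first type), or between $A_2$ and $A_4$
(second type). A {\em skeleton} is an $\alpha$-cycle with ports of both types
whose number of vertices is at most 60 and has the same parity as $n$.

\begin{lemm}\label{le:extend}
Any skeleton can be extended to an $\alpha$-tour in linear time.
\end{lemm}

\begin{proof}
The set $R$ of points outside the skeleton has even size. Restrict both orders
to $R$, and let $R_1,\ldots,R_4$ be the quadrant sets of $R$. Then
$|R_1|=|R_3|$ and $|R_2|=|R_4|$. In either order, a point that is high in $R$
has rank greater than $n/2-30$ in $P$, and a point that is low in $R$ has rank
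at most $n/2+30$ in $P$. Hence $A_3\cup R_3$ precedes $A_1\cup R_1$ in both
orders, so these two sets are opposite. Likewise, $A_2\cup R_2$ and
$A_4\cup R_4$ are opposite.

Insert the points of $R_1\cup R_3$ into the middle edge of a port of the first
type, preserving the alternation. Do the same with $R_2\cup R_4$ and a port of
the second type. By (F1), all new or changed angles are acute.
\end{proof}

\subsection{Connecting Large Sets}

We use the product Ramsey theorem~\cite{GRS}: for all $r$ and $s$ there is a
number $s'$ such that every $r$-coloring of a product of four sets of size
$s'$ is constant on a product of four subsets of size $s$.

\begin{lemm}\label{le:ramsey}
There is a constant $K_0\ge73$ with the following property. For any sets
$Z_1,\ldots,Z_4\subseteq P$ of at least $K_0$ points each, there is a number
$\lambda$ with $4\le\lambda\le13$ such that any given set of at most 60 points
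is avoided by some acute path $z_1,\ldots,z_\lambda$ in
$Z_1\cup\dots\cup Z_4$ with
\[
z_1\in Z_1,\quad z_2\in Z_2,\quad z_{\lambda-1}\in Z_3,\quad z_\lambda\in Z_4.
\]
\end{lemm}

\begin{proof}
Shrink the sets to disjoint sets of size $\lfloor K_0/4\rfloor$. Color each
tuple $(x_1,\ldots,x_4)$ in their product by recording, for each pair, a closed
quadrant containing $x_j-x_i$, and, for each triple, whether
$\angle x_ix_jx_l$ is acute. If $K_0$ is large enough, there are subsets
$Z_i'\subseteq Z_i$ of size 73 whose product is monochromatic. Any two of them
are opposite.

Form a digraph on the twelve ordered pairs of distinct indices. There is an arc
from $(i,j)$ to $(j,l)$ if $l=i$, or if $l\ne i$ and the angles
$\angle x_ix_jx_l$ on these subsets are acute. The pairs $(i,j)$ and $(j,i)$
lie in the same strong component. If $\angle x_ix_jx_l$ is acute, this
component also contains $(j,l)$ and $(l,j)$. By (F2), all six pairs from any
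three indices therefore lie in one component. It follows that there is a path
from $(1,2)$ to $(3,4)$ with at most twelve nodes. It spells a sequence
$i_1,\ldots,i_\lambda$ with $4\le\lambda\le13$. Choose distinct points
$z_t\in Z'_{i_t}$ outside the given set. They form an acute path, by (F1) and
the definition of the arcs.
\end{proof}

Set $K=2K_0+1$. We apply Lemma~\ref{le:ramsey} in two ways.

\medskip\noindent{\bf Leads.}
Let $b\in P$, and let $Z\subseteq P$ have $K$ points. Sort $Z\setminus\{b\}$
by distance from $b$, and let $Z_1$ be the $K_0$ farthest and $Z_2$ the $K_0$
nearest points. Apply the lemma to $Z_1,Z_2,A_3,A_1$, and fix the resulting
number as $\lambda(b,Z)$. We call the resulting paths {\em leads} for $(b,Z)$.
By (F3), a lead that avoids $b$ remains acute when $b$ is put in front of it.

\medskip\noindent{\bf Bridges.}
Apply the lemma to $A_3,A_1,A_2,A_4$. Take two disjoint paths with the same
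$\lambda$, and join their last vertices through a further point of $A_2$. The
result is a {\em bridge}. It is an acute path with an odd number of vertices,
at most 27, and it has a port of the second type. Both of its ends lie in
$A_3$, and their neighbors lie in $A_1$.

\medskip
Closing a bridge with one more point of $A_1$ gives a skeleton if $n$ is even.
It remains to treat odd $n$. For distinct $p,q\in P$, let
\[
C(p,q)=\{z\in P:\ (z-p)\cdot(q-p)\ge0\}.
\]

\begin{lemm}\label{le:close}
Let $c_1,\ldots,c_t$ be an $\alpha$-path with $2\le t\le5$. Let
$Z\subseteq C(c_1,c_2)$ and $Z'\subseteq C(c_t,c_{t-1})$ have $K$ points each.
Then $\{c_1,\ldots,c_t\}\cup Z\cup Z'\cup A$ contains an $\alpha$-cycle with
ports of both types, whose number of vertices is at most 58 and congruent to
\[
t+\lambda(c_1,Z)+\lambda(c_t,Z')+1 \pmod 2.
\]
\end{lemm}

\begin{proof}
Attach a lead for $(c_1,Z)$ to $c_1$ and a lead for $(c_t,Z')$ to $c_t$, and
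join the two free ends by a bridge. This takes at most $5+13+13+27=58$ points,
so each part can be chosen to avoid the earlier ones. The angles at $c_1$ and
$c_t$ are acute by the choice of $Z$ and $Z'$. Where a lead meets the bridge,
four consecutive vertices lie in $A_3,A_1,A_3,A_1$. They form a port of the
first type, and the two new angles are acute by (F1).
\end{proof}

\subsection{How to Get an Odd Cycle}

Let $p_1,\ldots,p_n$ be a tour, extended periodically to all integer indices,
and let $e_j$ be the edge from $p_j$ to $p_{j+1}$. A point $z\in P$ is
{\em behind} $e_j$ if $z\in C(p_{j+1},p_j)$; this includes both endpoints. If
$z$ is not behind $e_j$, then $\angle p_jp_{j+1}z>\pi/2$. In that case
\begin{equation}\label{eq:ahead}
|z-p_{j+1}|<|z-p_j|,\quad\mbox{and both }\angle zp_jp_{j+1}\mbox{ and }
\angle p_jzp_{j+1}\mbox{ are acute.}
\end{equation}
Call $e_j$ an {\em exit} if $|C(p_{j+1},p_j)|\ge K$, and an {\em entry} if
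$|C(p_j,p_{j+1})|\ge K$. Reversing the tour exchanges these two notions.

\begin{lemm}\label{le:exit}
Every tour has an exit.
\end{lemm}

\begin{proof}
Suppose that fewer than $K$ points are behind each edge. Then at least $n/2$
points $z$ are behind at most $2K$ edges each. Let $\Delta$ be the diameter of
$P$. Along the tour, the distance from such a point $z$ grows from $0$ to at
least $\Delta/2$. By~(\ref{eq:ahead}), it can only grow across edges that $z$
is behind. Thus $z$ is behind an edge of length at least $\Delta/(4K)$, and
there are at least $n/(2K)\ge64K^3$ such long edges.

Cover $P$ by $64K^2$ squares of side $\Delta/(8K)$. Some square contains the
starting points of $K$ long edges. By (F3), all of these $K$ points are behind
each of these edges, a contradiction.
\end{proof}

Let $C_K(p,q)$ consist of the first $K$ points of $C(p,q)$ in the input order,
or of all of them if there are fewer. Let $P_0$ consist of the first $6K$
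points of $P$.

\begin{lemm}\label{le:odd}
If $n$ is odd and $P$ has an $\alpha$-tour, then there are distinct points
$c_1,\ldots,c_t$ with $2\le t\le5$ such that the set
\begin{equation}\label{eq:cand}
\{c_1,\ldots,c_t\}\cup C_K(c_1,c_2)\cup C_K(c_t,c_{t-1})\cup P_0\cup A
\end{equation}
contains a skeleton.
\end{lemm}

\begin{proof}
Fix an $\alpha$-tour. We distinguish three cases.

\medskip\noindent{\bf (a) There are two consecutive edges that are not exits.}
By Lemma~\ref{le:exit}, we can choose $i$ so that $e_i$ and $e_{i+1}$ are not
exits, but $e_{i+2}$ is. At least $4K$ points of $P_0$ are behind neither
$e_i$ nor $e_{i+1}$. Let $Z$ consist of $K$ of them that lie in one closed
quadrant with apex $p_i$, and choose $z\in Z\setminus\{p_{i+3}\}$.
By~(\ref{eq:ahead}) for $e_i$ and $e_{i+1}$, the angles $\angle p_izp_{i+1}$
and $\angle zp_{i+1}p_{i+2}$ are acute. Hence both
\[
p_i,\,p_{i+1},\,p_{i+2},\,p_{i+3}\qquad\mbox{and}\qquad
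p_i,\,z,\,p_{i+1},\,p_{i+2},\,p_{i+3}
\]
are $\alpha$-paths. We have $Z\subseteq C(p_i,p_{i+1})$ by~(\ref{eq:ahead}),
and $Z\subseteq C(p_i,z)$ because $Z$ lies in one quadrant. So
Lemma~\ref{le:close} applies to both paths, with the same sets $Z$ and
$Z'=C_K(p_{i+3},p_{i+2})$. The two cycles have different parities, and the odd
one is a skeleton.

\medskip\noindent{\bf (b) There are two consecutive edges that are not entries.}
Reverse the tour and apply case (a).

\medskip\noindent{\bf (c) Any two consecutive edges include an entry and an exit.}
For an entry $e_i$ and an exit $e_j$, put
\[
\lambda_i=\lambda\big(p_i,C_K(p_i,p_{i+1})\big),\qquad
\lambda'_j=\lambda\big(p_{j+1},C_K(p_{j+1},p_j)\big).
\]
If $i\le j\le i+3$, then Lemma~\ref{le:close} applies to
$p_i,\ldots,p_{j+1}$. It gives a skeleton unless
\begin{equation}\label{eq:par}
\lambda_i-i\equiv\lambda'_j+j+1\pmod2.
\end{equation}
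Suppose that (\ref{eq:par}) holds for all such $i$ and $j$. If $e_i$ and
$e_{i'}$ are successive entries, then $i<i'\le i+2$, and there is an exit
$e_j$ with $j\in\{i',i'+1\}$. Applying~(\ref{eq:par}) twice gives
$\lambda_i-i\equiv\lambda_{i'}-i'$. So $\lambda_i-i$ has the same parity for
all entries. This is impossible, since $\lambda_{i+n}=\lambda_i$ and $n$ is
odd.
\end{proof}

The algorithm computes the frame and all sets $C_K(p,q)$ in time $O(n^3)$. For
even $n$, it finds a skeleton in $A$ by enumeration. For odd $n$, it searches
each of the $O(n^5)$ sets~(\ref{eq:cand}), which have constant size. If it
finds a skeleton, Lemma~\ref{le:extend} yields an $\alpha$-tour. Otherwise
there is none, by Lemma~\ref{le:odd}. This proves Theorem~\ref{th:alg}.

A binary search among the $O(n^3)$ angles determined by $P$ gives the
following.

\begin{coro}
In time $O(n^5\log n)$ one can find a tour that is acute or that minimizes the
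largest inner angle.
\end{coro}

\section{Routes in Line Arrangements}
\label{sec:routes}

From now on, a {\em line} is a function $\ell(t)=c+vt$, with intercept $c$ and
slope $v$. We refer to $t$ as time. Consider a finite set of distinct lines
with positive {\em demands} $\mu(\ell)$ that sum to $N$. A {\em route} is a
continuous function $g$ on $[0,N]$ with $g(0)=0$ that consists of finitely
many pieces of these lines. It is {\em feasible} if it spends a total time of
exactly $\mu(\ell)$ on each line $\ell$.

\subsection{Encoding Bin Packing}

In {\em Exact Bin Packing}, we are given $m\ge2$ bins of capacity $W$, and
items of positive integer sizes $w_1,\ldots,w_k\le W$ with sum $mW$. The
question is whether the items can be distributed so that every bin receives
total size $W$. This problem contains 3-Partition, so it is NP-complete even
when all numbers are written in unary~\cite{GJ}. Given an instance, put
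\[
G=W+3,\qquad N=mkG,\qquad H=20N.
\]

Write a point at time $t$ and height $z$ as $(t,z)=(\xi+\eta,\xi-\eta)$. Let
$X_j=(j-1)G$ and $Y_i=(i-1)kG$. For bin $i$ and item $j$, take the rectangle
\[
R_{ij}:\qquad X_j\le\xi\le X_j+w_j,\qquad Y_i\le\eta\le Y_i+1.
\]
The lines through the sides of these rectangles are the {\em side lines}.
Their demands are as follows.
\[
\begin{array}{c|cccc}
&\mbox{bottom}&\mbox{top}&\mbox{left}&\mbox{right}\\ \hline
\mbox{line}&\eta=Y_i&\eta=Y_i+1&\xi=X_j&\xi=X_j+w_j\\
\mbox{demand}&W&(m-1)W&m-1&1
\end{array}
\]
The line $\eta=\eta_0$ is $z=t-2\eta_0$, and the line $\xi=\xi_0$ is
$z=2\xi_0-t$. So side lines have slopes $\pm1$, and on $[0,N]$ they stay in
the {\em band} $|z|\le2N$. The only side lines that meet $R_{ij}$ are its own
four.

Give $R_{ij}$ the number $r=(i-1)k+j$. Its {\em first corner} is at time
$s_r=(r-1)G$, and its {\em last corner} is at time $t_r=s_r+w_j+1$. We regard
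the point $(t,z)=(N,0)$ as first corner number $mk+1$, so $s_{mk+1}=N$. Note
that $s_{r+1}\ge t_r+2$.

For $1\le r\le mk$, add the line $U_r$ of slope $H$ through last corner $r$,
and the line $D_r$ of slope $-H$ through first corner $r+1$. All corners lie in
the band, so the choice of $H$ gives the following.
\begin{itemize}
\item[(S1)] $U_r$ is in the band only at times within $1/5$ of $t_r$, and
$D_r$ only at times within $1/5$ of $s_{r+1}$.
\item[(S2)] $U_r$ and $D_{r'}$ cross at a time within $1/10$ of
$(t_r+s_{r'+1})/2$.
\end{itemize}
Let $a_r$ be the time at which $U_r$ and $D_r$ cross. Set
$\mu(U_r)=a_r-t_r$ and $\mu(D_r)=s_{r+1}-a_r$. Both demands are at least
$9/10$.

The side lines of slope $1$ have total demand $m\sum_jw_j$, and those of slope
$-1$ have total demand $mk$. These are the times spent at the two slopes by
any route from $(0,0)$ to $(N,0)$ that follows two sides of each rectangle and
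uses $U_r$ and $D_r$ in between. Therefore
\begin{equation}\label{eq:total}
\sum_\ell\mu(\ell)=N,\qquad \sum_\ell\mu(\ell)\cdot\mathrm{slope}(\ell)=0.
\end{equation}

\begin{lemm}\label{le:route}
There is a feasible route if and only if the items can be packed.
\end{lemm}

\begin{proof}
Given a packing, traverse $R_{ij}$ along its bottom and right sides if item
$j$ is in bin $i$, and along its left and top sides otherwise. Use $U_r$ and
$D_r$ on $[t_r,s_{r+1}]$. This route is feasible.

Conversely, let $g$ be feasible. We show by induction on $r$ that $g$ uses
$U_r$ exactly on $[t_r,a_r]$ and $D_r$ exactly on $[a_r,s_{r+1}]$. Since
$\pm H$ are the extreme slopes, $g-U_r$ is nonincreasing and $g-D_r$ is
nondecreasing. So each of these two lines is used on a single interval.

Let $u$ be the first time at which $g$ starts to use a line $U_{r'}$ or
$D_{r'}$ with $r'\ge r$. By induction, $(u,g(u))$ is a first corner or lies on
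a side line, so it is in the band. If the line in question is not $U_r$, then
(S1) gives $u\ge s_{r+1}-1/5\ge t_r+9/5$, and hence $g(u)<U_r(u)$. Then $g$
never uses $U_r$, a contradiction. So the line is $U_r$, and $|u-t_r|\le1/5$.

The route leaves $U_r$ at time $u'=u+\mu(U_r)$, where $|u'-a_r|\le1/5$. Since
$t_r+7/10\le u'<N$, this happens above the band. So the next line is some
$D_{r'}$, and $r'\ge r$ by induction. If $r'>r$, then (S2) gives
$u'\ge a_r+G/2-1/5$, which is too late. Hence $r'=r$, $u'=a_r$, and $u=t_r$.
The route now stays on $D_r$ until $s_{r+1}$, which completes the induction.

Thus on $[s_r,t_r]$ the route moves along side lines from the first to the
last corner of rectangle $r$. Neither $\xi$ nor $\eta$ decreases along a side
line, so the route stays in the rectangle. It takes either the bottom and right
sides, or the left and top sides. Put item $j$ into bin $i$ if the first
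alternative occurs in $R_{ij}$. The demands of the right lines say that each
item is put into exactly one bin. The demands of the bottom lines say that each
bin receives total size $W$.
\end{proof}

\subsection{A Discrete Version with a Gap}

A sequence $\ell_1,\ldots,\ell_M$ of lines, with repetitions allowed, is a
{\em $\tau$-chain} if
\[
|\ell_1(0)|\le\tau\qquad\mbox{and}\qquad
|\ell_j(j)-\ell_{j+1}(j)|\le\tau\quad\mbox{for }1\le j<M.
\]

\begin{lemm}\label{le:chain}
Fix an integer $L\ge5$. From an instance of Exact Bin Packing in unary, one can
compute in polynomial time an integer $H\ge20$ and a list of $M\ge LH$ lines
with the following properties.
\begin{itemize}
\item[(i)] The slopes are integers of absolute value at most $H$, and their
sum is $0$. The intercepts are integers of absolute value at most $2HM$.
\item[(ii)] If the items can be packed, the list can be ordered into a
$0$-chain.
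\item[(iii)] If the list can be ordered into a $2LH$-chain, the items can be
packed.
\end{itemize}
\end{lemm}

\begin{proof}
The lines constructed above have slopes $\pm1,\pm H$ and integer intercepts of
absolute value at most $2HN$. So all crossing times and all demands are
multiples of $1/q$, where $q=2H(H^2-1)$. Put
\[
\tau=2LH,\qquad\rho=4\tau qN,\qquad\sigma=q\rho,\qquad M=\sigma N.
\]
Scale the arrangement and the demands by $\sigma$, so that $c+vt$ becomes
$\sigma c+vt$. Now all intercepts, crossing times, and demands are multiples of
$\rho$. List each line as many times as its scaled demand. Property (i) follows
from~(\ref{eq:total}). A feasible route changes lines only at integer times, so
its unit pieces form a $0$-chain. By Lemma~\ref{le:route}, this gives (ii).

For (iii), take a $\tau$-chain, and think of it as using $\ell_j$ on
$[j-1,j]$. Since $\rho>\tau$, we have $\ell_1(0)=0$. Suppose that
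$\ell_j\ne\ell_{j+1}$. Distinct parallel lines differ by at least $\rho$, so
these two lines have different integer slopes. Hence they cross at a time $j^*$
with $|j-j^*|\le\tau$. This time is the multiple of $\rho$ nearest to $j$, and
it lies in $[0,M]$.

Move each change of lines from $j$ to $j^*$. The order of the changes is weakly
preserved, so after deleting pieces of length zero we have a route. The line in
use is altered only at times within $\tau$ of a multiple of $\rho$, and these
times have total length $2\tau qN<\rho$. The time spent on any one line is a
multiple of $\rho$ both before and after the move, so it is unchanged. Thus the
route is feasible, and Lemma~\ref{le:route} yields a packing.
\end{proof}

\section{NP-Hardness Results}
\label{sec:hard}

Consider a list of lines, together with an equal number of distinct integers
called {\em positions}. An {\em alternating cycle} visits every entry of the
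list and every position once, alternating between the two kinds. An edge
between a line $f$ and a position $y$ has the {\em value} $f(y)$. The
{\em cost} of a line or position is the absolute difference between the values
of its two edges. We first make cheap alternating cycles correspond to chains,
and then we realize costs as angles.

\subsection{From Chains to Cycles}

Take the list from Lemma~\ref{le:chain}, and put $\Lambda=LH$. We use the
following lines and positions.
\begin{itemize}
\item For each entry $\ell$ of the list, there is a {\em steep line}
$f(t)=\ell(t)+\Lambda t$. The slopes of these lines lie in
$[\Lambda-H,\Lambda+H]$ and sum to $\Lambda M$.
\item For $0\le i\le M$, there is a {\em flat line} $h_i(t)=i\Lambda+t/M$.
\item The positions are $0,1,\ldots,M$ and $-M-1,-M-2,\ldots,-2M$.
\end{itemize}
There are $2M+1$ objects of each kind. An order of the list is a $\tau$-chain
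if and only if the same order of the steep lines is. Since $\Lambda-H\ge4H$,
every negative position $y$ satisfies
\begin{equation}\label{eq:low}
f(y)\le-2HM\ \mbox{ for all steep }f,\qquad h_i(y)\ge-2\ \mbox{ for all }i.
\end{equation}

\begin{lemm}\label{le:yes}
If the items can be packed, there is an alternating cycle with all costs at
most $\Lambda+H$ and with total cost $2\Lambda M+6$.
\end{lemm}

\begin{proof}
Order the steep lines into a $0$-chain $f_1,\ldots,f_M$. Then $f_M(M)$ is the
sum of their slopes, which is $\Lambda M$. Take the cycle
\[
h_0,\ 0,\ f_1,\ 1,\ \ldots,\ f_M,\ M,\ h_M,\ -2M,\ h_{M-1},\ -2M+1,\ \ldots,\
h_1,\ -M-1.
\]
Each steep line costs its slope, and each negative position costs $\Lambda$.
Together these contribute $2\Lambda M$. The positions $0,\ldots,M-1$ cost
nothing, and position $M$ costs $1$. The line $h_M$ costs $3$, the line $h_0$
costs $1+1/M$, and each of the other $M-1$ flat lines costs $1/M$.
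\end{proof}

\begin{lemm}\label{le:no}
If the items cannot be packed, then every alternating cycle has a cost greater
than $2\Lambda-3H$, and its total cost is greater than $2\Lambda M+H$.
\end{lemm}

\begin{proof}
Call an edge {\em bad} if it joins a steep line to a negative position.

Suppose first that all costs are at most $2\Lambda-3H$. Then both edges next to
a bad edge are bad. Indeed, a steep line between a negative and a nonnegative
position costs at least $4HM$. By~(\ref{eq:low}), a negative position between a
steep and a flat line costs at least $2HM-2$. Both numbers exceed $2\Lambda$,
since $M\ge\Lambda$. The edges at flat lines are not bad, so no edge is bad.

Each negative position therefore lies between two flat lines $h_i$ and
$h_{i'}$. It costs $|i-i'|\Lambda$, so $|i-i'|=1$. No two positions lie between
the same pair of lines, as this would close a cycle of length four. So all $M$
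such pairs occur, and the cycle contains a path from $h_0$ to $h_M$ through all
flat lines and all negative positions.

The rest of the cycle leads from $h_0$ to $h_M$ through the nonnegative
positions and the steep lines. The two neighbors of a steep line are
consecutive integers, since otherwise it would cost at least $2\Lambda-2H$.
Hence the positions appear in the order $0,\ldots,M$ or in the reverse order.
In the reverse order, position $0$ would lie between a steep line and $h_M$,
at a cost of at least $\Lambda M-2HM>2\Lambda$. So the order is $0,\ldots,M$.
Since $h_0(0)=0$, the costs of the positions $0,\ldots,M-1$ now show that the
steep lines appear as a $2\Lambda$-chain. This contradicts
Lemma~\ref{le:chain}(iii).

Now suppose that the total cost is at most $2\Lambda M+H$. The total cost is at
least twice the difference between any two edge values, and the edges at $h_M$
have value at least $\Lambda M-2$. By~(\ref{eq:low}), a bad edge would force a
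total cost of at least $2\Lambda M+4HM-4$, so there is none. Thus each negative
position costs at least $\Lambda$. Also, each steep line costs at least its
slope. These lower bounds sum to $2\Lambda M$, which leaves at most $H$ for all
remaining cost. Hence no single cost exceeds $\Lambda+2H\le2\Lambda-3H$,
contrary to the first part.
\end{proof}

\subsection{From Costs to Angles}

Let $n=4M+2$ and $F=4\Lambda M$. Every slope lies in $[1/M,F]$, and every value
$f(y)$ lies in $[-F,F]$. Put $\Gamma=10nF^2$. We use point--line duality,
followed by a horizontal stretch.

\begin{lemm}\label{le:embed}
In polynomial time, the lines and positions can be represented by $n$ distinct
points, with no three collinear and with integer coordinates bounded by a
polynomial in $n$, such that the following holds.
\begin{itemize}
\item[(i)] In a tour that is an alternating cycle, a vertex with cost $\kappa$
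has an inner angle $\gamma$ with $|\Gamma\gamma-\kappa|\le1/n$.
\item[(ii)] Every other tour has an inner angle greater than $1$.
\end{itemize}
\end{lemm}

\begin{proof}
Place position $y$ at $(0,y)$, and place the line $f(t)=c+vt$ at
$(-\Gamma/v,-c/v)$. The vector from the second point to the first is
$(\Gamma,f(y))/v$. It has length at least $1$, and its direction is
$\arctan(f(y)/\Gamma)$. This differs from $f(y)/\Gamma$ by at most
$F^3/(3\Gamma^3)\le1/(4n\Gamma)$.

Let $\delta=1/(16n\Gamma)$. We move the points one at a time, each by at most
$\delta$, onto the grid of spacing $\delta/(2n^2)$. A disk of radius $\delta$
contains an $n^2\times n^2$ block of this grid, and a straight line meets the
block in at most $n^2$ points. So we can avoid the points placed earlier and
the fewer than $n^2/2$ straight lines that they span. These moves turn a
segment of length at least $1$ by at most
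$\arcsin2\delta\le4\delta=1/(4n\Gamma)$. Finally, scale the grid to unit
spacing. This preserves angles and gives integer coordinates of polynomial
size.

The direction from a line $f$ to a position $y$ is now within $1/(2n\Gamma)$ of
$f(y)/\Gamma$. In an alternating cycle, the inner angle at a vertex of either
kind is the absolute difference between two such directions. This proves (i).

Since half of the vertices are positions, any other tour has two adjacent
positions. It therefore has a position with one neighbor of each kind. One of
the edges there is almost vertical and the other is almost horizontal, so the
inner angle is at least $\pi/2-F/\Gamma-8\delta>1$.
\end{proof}

Now combine Lemmas~\ref{le:yes}, \ref{le:no}, and~\ref{le:embed}. If the items
can be packed, there is a tour with
\[
\Gamma\sum_i\gamma_i\le2\Lambda M+7\qquad\mbox{and}\qquad
\Gamma\max_i\gamma_i\le(L+2)H.
\]
If they cannot be packed, then every tour has
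\[
\Gamma\sum_i\gamma_i>2\Lambda M+19\qquad\mbox{and}\qquad
\Gamma\max_i\gamma_i>(2L-4)H.
\]
Here we use $H\ge20$ and, for tours that do not alternate, the fact that
$\Gamma$ exceeds both right-hand sides. Taking $L=5$ proves
Theorem~\ref{th:sum}. Taking $L$ so large that $(2L-4)/(L+2)\ge2-\eps$ proves
Theorem~\ref{th:max}.

The gap $12/\Gamma$ between the two sums is inversely polynomial in $n$, while
the sum of the inner angles and the sum of the turning angles are both at most
$n\pi$. This gives one more consequence.

\begin{coro}
Unless {\rm P $=$ NP}, there is no fully polynomial-time approximation scheme
for maximizing the total turning angle of a tour, or for minimizing the sum of
its inner angles.
\end{coro}

\section{Conclusion}
\label{sec:conc}

We have shown that the MaxAngleTSP, which is easy for odd $n$, is strongly
NP-hard for even $n$. For the bottleneck objective, the existence of an
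$\alpha$-tour can be decided in polynomial time for all $\alpha\ge\pi/2$ and
all $n$, whereas the optimal angle is hard to approximate within any constant
factor below 2.

In our hard instances the optimal angle tends to zero as $n$ grows, so the
complexity for a fixed angle $0<\alpha<\pi/2$ remains open. Our algorithm does
not extend directly, because (F1) and (F2) fail for such angles. We also do not
know how well the minimum sum of inner angles can be approximated for even $n$.

\begin{thebibliography}{99}

\bibitem{ACKMS}
Aggarwal, A., Coppersmith, D., Khanna, S., Motwani, R., and Schieber, B.,
``The angular-metric traveling salesman problem,''
{\em SIAM J.\ Comput.} {\bf 29} (1999), 697--711.

\bibitem{AFF}
Aichholzer, O., Fischer, A., Fischer, F., Meier, J.F., Pferschy, U., Pilz, A.,
and Stan\v{e}k, R.,
``Minimization and maximization versions of the quadratic travelling salesman
problem,'' {\em Optimization} {\bf 66} (2017), 521--546.

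\bibitem{BFJ}
Barvinok, A., Fekete, S.P., Johnson, D.S., Tamir, A., Woeginger, G.J., and
Woodroofe, R.,
``The geometric maximum traveling salesman problem,''
{\em J.\ ACM} {\bf 50} (2003), 641--664.

\bibitem{Bin}
Biniaz, A.,
``Acute tours in the plane,''
{\em Proc.\ 38th Symp.\ Comput.\ Geom.\ (SoCG 2022)}, LIPIcs 224, 2022,
16:1--16:8.

\bibitem{DJ}
Dumitrescu, A., and Jiang, M.,
``On the approximability of covering points by lines and related problems,''
{\em Comput.\ Geom.} {\bf 48} (2015), 703--717.

\bibitem{DPT}
Dumitrescu, A., Pach, J., and T\'oth, G.,
``Drawing Hamiltonian cycles with no large angles,''
{\em Electron.\ J.\ Combin.} {\bf 19}(2) (2012), P31.

\bibitem{FW}
Fekete, S.P., and Woeginger, G.J.,
``Angle-restricted tours in the plane,''
{\em Comput.\ Geom.} {\bf 8} (1997), 195--218.

\bibitem{GJ}
Garey, M.R., and Johnson, D.S.,
{\em Computers and Intractability}, Freeman, San Francisco, 1979.

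\bibitem{GRS}
Graham, R.L., Rothschild, B.L., and Spencer, J.H.,
{\em Ramsey Theory} (2nd ed.), Wiley, New York, 1990.

\bibitem{SA}
Stan\v{e}k, R., and Arustamyan, R.,
``A new $O(n\log n)$ approach for the Euclidean maximum weight matching
problem,'' arXiv:2609.07501, 2026.

\end{thebibliography}
\end{document}
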